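\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{mind}{Reminder}
\newtheorem*{caut}{Caution}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\lsp}{\mathfrak{sp}}
\newcommand{\lso}{\mathfrak{so}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\red}{/\!\!/}
\newcommand{\sred}{/\!\!/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Grass}{Grass}
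\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\title[Symplectic resolutions of symplectic reductions]{Symplectic resolutions of symplectic reductions for simple groups of rank at least eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all representations $V$ of simple groups of rank at least eight for which the normalisation of every irreducible component of the symplectic reduction of $V\oplus V^*$ has a projective symplectic resolution. For $Sp_{2n}$, $n\geq5$, these are exactly the coregular representations, which extends Becker's theorem on $Sl_2=Sp_2$. The reduction of $\lsp_{2n}\oplus\C^{2n}$ is resolved by a quiver variety for all $n$, whereas that of $\lsl_n\oplus\C^n$ has no such resolution for $n\geq3$.
\end{abstract}

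\maketitle

\section{Introduction}

Consider a simply connected simple complex algebraic group $G$, a finite dimensional representation $V$ and the moment map $\mu$ of the double $V\oplus V^*$. We write $X(V)$ or $X(G,V)$ for the symplectic reduction $\mu^{-1}(0)\red G$ with its reduced structure. The representation is \emph{coregular} if $V\red G$ is smooth.

\begin{conj}[Kaledin, Lehn, Sorger]\label{KLS}
If $X(V)$ has a symplectic resolution, then $V$ is coregular.
\end{conj}

Becker \cite{Bec} raised the opposite question: which of the coregular representations, listed by Schwarz \cite{Sch}, lead to a symplectic resolution? Her main theorem says that for $Sl_2$ all of them do, provided the irreducible components are resolved separately. Accordingly we call $V$ \emph{resolvable} if the normalisation of every irreducible component of $X(V)$ has a projective symplectic resolution. This property is not affected by trivial summands. Nor is it affected by passing to a \emph{variant} of $V$, that is, by dualising some irreducible summands.

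We answer Becker's question for all groups of rank at least eight, without assuming $V$ coregular. Write $kU$ for $k$ copies of $U$, and $\Lambda^2_0$, $S^2_0$ for traceless parts.

\begin{thm}\label{main}
Let $G$ be $Sl_n$ $(n\geq9)$, $Sp_{2n}$ $(n\geq4)$, $Spin_n$ $(n\geq15)$ or $E_8$. A representation $V\neq0$ with $V^G=0$ is resolvable if and only if it is a variant of one of the following:
\begin{enumerate}
\item for $Sl_n$: \ $k\C^n$ $(k\leq n+1)$, \ $\Lambda^2\C^n\oplus k\C^n$ $(k\leq3)$, \ $S^2\C^n\oplus k\C^n$ $(k\leq1)$, \ $2\Lambda^2\C^n$ $(n$ odd$)$, \ $\lsl_n$;
\item for $Sp_{2n}$: \ $k\C^{2n}$ $(k\leq2n+1)$, \ $\Lambda^2_0\C^{2n}\oplus k\C^{2n}$ $(k\leq3)$, \ $\lsp_{2n}\oplus k\C^{2n}$ $(k\leq1)$;
\item for $Spin_n$: \ $k\C^n$ $(k\leq n-1)$, \ $S^2_0\C^n$, \ $\lso_n$ $(n$ odd$)$.
\end{enumerate}
\end{thm}

These representations and their variants are all coregular \cite{Sch}, so Conjecture \ref{KLS} holds for the groups in the theorem. For the symplectic groups we also obtain its converse:

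\begin{thm}\label{sp}
For $n\geq5$, a representation of $Sp_{2n}$ is resolvable if and only if it is coregular.
\end{thm}

Becker's richest example is $\lsl_2\oplus\C^2$. It begins two series of coregular representations, which behave in opposite ways:

\begin{thm}\label{series}
For every $n\geq1$ the normalisation of $X(Sp_{2n},\lsp_{2n}\oplus\C^{2n})$ is a quiver variety of type $\widetilde A_1$ and has a projective symplectic resolution. For $n\geq3$ the representation $\lsl_n\oplus\C^n$ of $Sl_n$ is not resolvable.
\end{thm}

\begin{rem}
The following cases were known. Sums of standard representations of symplectic and orthogonal groups give nilpotent orbit closures \cite{Bec,Ter}. Adjoint representations, $S^2_0\C^n$ and several other polar representations give quotients by reflection groups, see \cite{BLLT} and the references there. These quotients are settled by Ginzburg--Kaledin \cite{GK} and Bellamy \cite{Bel}. Non-existence for $3$--large and $2$--large representations is due to Bellamy--Schedler \cite{BS} and Fu--Liu \cite{FL}. The reduction of $\Lambda_0^2\C^{2n}\oplus k\C^{2n}$ is an instanton space \cite{Don,Cho}, and the components for $Sl_n$ acting on $k\C^n$ are familiar in physics \cite{APS}.
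\end{rem}

\begin{caut}
We make no claim that the components are normal. Nor do we complete the classification for the finitely many groups missing from Theorem \ref{main}. For each of them Proposition \ref{retract} leaves only coregular or non-stable representations, and up to trivial summands these are finite in number \cite{Sch,PV}. So only finitely many pairs $(G,V)$ remain undecided. One of them is $(Sp_6,2\Lambda^2_0\C^6)$.
\end{caut}

Section \ref{general} provides general obstructions. Sections \ref{secsp} to \ref{secadj} treat the infinite series that need individual arguments, and Section \ref{rest} reduces every other representation to them.

\section{Symplectic reductions}\label{general}

In this section $G$ is any reductive group, possibly disconnected. We refer to \cite{PV} for the theorems of Luna, Luna--Richardson and Kempf--Ness. Resolutions are always projective, and $Z^\nu$ is the normalisation of $Z$.

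Let $Gp\subset\mu^{-1}(0)$ be a closed orbit with isotropy group $H$. By the symplectic slice theorem \cite[\S6]{BLLT}, the reduction near the image of $p$ is formally, hence \'etale locally, isomorphic to the reduction of the $H$--module $(\g p)^\perp/\g p$ near its vertex. The same holds for smooth affine Hamiltonian $G$--varieties. If $p=(v,0)$, this module is the double of Luna's \emph{slice} $N$, defined by $V\cong\g/\h\oplus N$. In that case $X(G,V)$ and $X(H,N)$ even agree over \'etale neighbourhoods in $V\red G$ and $N\red H$.

It follows that the finitely many isotropy strata of a reduction are smooth and symplectic. So every irreducible component $Z$ has a symplectic form $\omega$ outside codimension two, and $Z^\nu$ has trivial canonical class. We call $Z$ \emph{resolvable} if $Z^\nu$ has a symplectic resolution. It suffices to find a resolution $Y\to Z$ with $K_Y$ trivial: then $Y\to Z^\nu$ is crepant, $\omega$ extends to $Y$ by \cite{Nam1}, and its top power has no zeros. Thus resolvability depends only on the variety $Z$.

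\begin{lem}\label{local}
Let $Z$ be a resolvable component of a reduction, and $Z'\to Z^\nu$ a projective birational morphism from a normal variety with trivial canonical class. Let $C$ be a component of another reduction. If $Z'$ is at some point \'etale locally isomorphic to $C^\nu\times\A^s$ at its vertex, then $C$ is resolvable. In particular, slices of resolvable representations are resolvable.
\end{lem}

\begin{proof}
The morphism $Z'\to Z^\nu$ is crepant. So a $\mathbb Q$--factorial terminalisation of $Z'$, which exists by \cite{BCHM}, is also one of $Z^\nu$. If one such terminalisation of an affine symplectic variety is smooth, then all are \cite[Cor.~31]{Nam2}. Hence an affine \'etale neighbourhood of the vertex of the cone $D=C^\nu\times\A^s$ has a symplectic resolution $Y$.

We extend $Y$ over $D$, following Kaledin's treatment of finite quotients \cite{Kal1}. The Euler field $\xi$ lifts to $Y$, because the $1$--form $\omega(\xi,\cdot)$ extends \cite{GKKP}. Since $H^1(Y,\mathcal O)=0$, it lifts further to a very ample line bundle $L$, and so acts on $M=\Gamma(Y,L)$. Let $\m$ be the ideal of the vertex. The generalised eigenspaces of $\xi$ on the quotients $M/\m^jM$ exhibit $\widehat M$ as the completion of a graded torsion-free module of rank one. This module is isomorphic to a homogeneous ideal $I$. After completion the blow-up of $I$ is $Y$. So it is smooth and crepant over the vertex, and by homogeneity everywhere. Its general fibre over $\A^s$ resolves $C$.
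\end{proof}

Put $\B=V\red G$. Let $H$ be the principal isotropy group and $U$ the non-trivial part of the corresponding slice, so that $V$ is stable if and only if $U=0$. We call $V$ \emph{almost stable} if $X(H,U)$ is a point. Then the part of $X(V)$ over the principal stratum $\B_{pr}$ is $T^*\B_{pr}$. Its closure is the \emph{main component}.

\begin{lem}\label{LR}
If $V$ is almost stable, the main components of $X(G,V)$ and of $X(N_G(H)/H,V^H)$ have the same normalisation.
\end{lem}

\begin{proof}
The zero fibre of the moment map for $N_G(H)/H$ is $\mu^{-1}(0)^H$, and the induced morphism of reductions is finite by Luna's theorem. By Luna--Richardson both representations have quotient $\B$. Over $\B_{pr}$ the morphism is the identity of $T^*\B_{pr}$.
\end{proof}

\begin{mind}
Let $Y\to Z^\nu$ be a symplectic resolution and $L$ an ample line bundle on $Y$. Let $T$ be a torus acting on $Z$ which rescales $\omega$ and contains the contracting $\C^*$. The action lifts to $Y$ and to the \emph{twistor deformation} \cite{Kal2,Nam2}. This is a smooth family $t\colon\Y\to\A^1$ of symplectic varieties with $Y_0=Y$, and $t$ has the same weight as $\omega$. Its Kodaira--Spencer class corresponds to $c_1(L)\in H^1(Y,\Omega^1_Y)$ under $\omega$. The fibre $Y_1$ is affine, and $R=\Gamma(\Y,\mathcal O)$ satisfies $R/(t)=\C[Z^\nu]$ and $R/(t-1)=\C[Y_1]$.
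\end{mind}

The next statement is our tool for discarding large representations. The circle action in its proof is the one Kaledin used for finite groups \cite{Kal1}.

\begin{prop}\label{retract}
Let $G$ be connected semisimple and $V$ almost stable. If the main component $Z$ is resolvable, then $V$ is coregular.
\end{prop}

\begin{proof}
Let $\C^*$ scale $V^*$ and fix $V$, so that $\omega$ and $t$ have weight one. The weights of $\C[Z^\nu]$ are non-negative, and the part of weight zero is $\C[\B]$ because $\B$ is normal. The same then holds for $R$. This gives a morphism $Y_1\to\B$.

Let $F\subset Y$ be the fixed component containing the zero section of $T^*\B_{pr}$. It is Lagrangian, and all its normal weights in $\Y$ equal one. So its Bia\l ynicki-Birula cell in $\Y$ is open and isomorphic to the normal bundle, which is an extension
$$0\to\Omega^1_F\to N_{F/\Y}\xrightarrow{\ t\ }\mathcal O_F\to0.$$
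The extension class is the image $c_1(L|_F)$ of the Kodaira--Spencer class.

The morphism $F\to\B$ is projective and birational, so it is an isomorphism over an open set $\B^\circ$ with complement of codimension $\geq2$. Since $G$ is connected semisimple, $\B$ is factorial. Hence $L$ is trivial on $\B^\circ$ and the sequence splits there. A splitting is a section $\B^\circ\to Y_1$ of $Y_1\to\B$. It extends to $\B$ because $Y_1$ is affine. Thus $\B$ is a retract of a smooth variety, and is therefore smooth.
\end{proof}

\begin{lem}\label{fixed}
Let $V=V_1\oplus U$, where $V_1$ is stable with principal isotropy group $H$ and $U$ is stable under $H$. Let $\C^*$ scale $U$ and $U^*$ with weights $1$ and $-1$. Assume that the main component $Z_U$ of $X(H,U)$ is normal, and that its points having a limit at $0\in\overline{\C^*}$ are exactly those of $U\red H$. If $V$ is resolvable, then so is the main component $Z_1$ of $X(V_1)$.
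\end{lem}

\begin{proof}
Let $Z$ be the main component of $X(V)$ and $Y$ a symplectic resolution of $Z^\nu$. Over the principal stratum of $V_1\red G$, the variety $Z$ is \'etale locally $Z_1\times Z_U$. So the points over this stratum that have a limit form a fibre bundle $\Lambda$ over an open subset of $Z_1$, with irreducible fibre $U\red H$. It meets the smooth locus of $Z$, and $2\dim\Lambda=\dim Z+\dim Z_1$.

A point of $Y$ has a limit exactly when its image has one. Hence the attracting cell $F^+$ of some fixed component $F\subset Y$ is birational to $\Lambda$. The action preserves $\omega$, so $F$ is symplectic and $2\dim F^+=\dim Y+\dim F$. Thus $F\to Z_1$ is projective, surjective and generically finite. It is birational because the general fibre of $F^+\to Z_1$ is irreducible.
\end{proof}

Let $\Sigma_d$ be the surface $xy=c^d$. The assumption on $Z_U$ in Lemma \ref{fixed} holds if $H$ is finite. It also holds if $(H,U)$ is a product of copies of $(SO_2,\C^2)$ or of $(Sl_2,2\C^2)$. In these cases $Z_U$ is a power of $\Sigma_2$, and $U\red H$ is the product of the $x$--axes.

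\section{The action of $Sp_{2n}$ on $\lsp_{2n}\oplus\C^{2n}$ and on $\Lambda^2_0\C^{2n}\oplus k\C^{2n}$}\label{secsp}

Both reductions can be described by framed bundles on the projective plane.

\begin{mind}
An ADHM datum consists of $A,B\in\End(E)$, $i\colon W\to E$ and $j\colon E\to W$ with $[A,B]+ij=0$. Put $d=\dim E$ and $r=\dim W$. The quotient $\U(d,r)$ by $Gl(E)$ is irreducible and normal, and it has a symplectic resolution. A datum is \emph{regular} if $i(W)$ generates $E$ and $\ker j$ contains no non-zero invariant subspace. Regular data classify bundles on $\PP^2$ of rank $r$ with $c_2=d$, framed along a line. The transposed datum $(A^t,B^t,j^t,-i^t)$ gives the dual bundle. A point of $\U(d,r)$ is a regular datum of some size $d'\leq d$ together with a $0$--cycle of length $d-d'$ on $\C^2$. For $r\geq2$ the non-regular points have codimension $\geq2$. See \cite{Don,Nak,CB2}.
\end{mind}

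In our cases $E=\C^{2n}$ is symplectic, $W$ is orthogonal and $j=i^*$. By Kempf--Ness, a datum with closed $Sp(E)$--orbit is semisimple. So $E$ is the orthogonal sum of a regular part and a part on which the framing vanishes. Such a datum is regular if and only if its isotropy group is trivial.

\begin{prop}\label{spadj}
The normalisation of $X=X(\lsp_{2n}\oplus\C^{2n})$ is the affine quiver variety $\mathfrak M_0$ of type $\widetilde A_1$ with dimension vector $(n,n)$ and framing $(1,1)$. It has a symplectic resolution.
\end{prop}

\begin{proof}
Give $W=\C^2$ the symmetric form for which the standard basis vectors are isotropic. The equation $\mu=0$ reads $[A,B]+ii^*=0$ with $A,B\in\lsp(E)$. By the first fundamental theorem $X$ is a closed subvariety of $\U=\U(2n,2)$. Put $\varepsilon=\diag(1,-1)$ and consider the involution of $\U$ given by
$$\sigma(A,B,i,j)=(-A,-B,i\varepsilon,\varepsilon j).$$

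Identify $W^*$ with $W$ by the symmetric form. Then the transpose of a datum from $X$ is isomorphic to $(-A,-B,i,j)$. On the other hand, the determinant identifies a framed bundle of rank two with its dual. So if we use the skew form on $W$ instead, transposition is the identity on regular data, and hence on $\U$. The two identifications differ by $\varepsilon$. Therefore $X\subset\U^\sigma$.

The variety $\mathfrak M_0$ parametrises semisimple data with a grading $E=E_0\oplus E_1$, $\dim E_a=n$. Here $A,B$ are odd, $i,j$ are even, and $W$ is graded by $\varepsilon$. It is irreducible and normal \cite{CB1,CB2}. We claim that forgetting the grading is a bijection $\mathfrak M_0\to\U^\sigma$.

The regular part $E'$ of a point of $\U^\sigma$ has no automorphisms, so it carries a unique compatible grading. By regularity the first map in the complex
$$E'_a\to 2E'_{1-a}\oplus W_a\to E'_a$$
is injective and the second is surjective. Thus $2\dim E'_a\leq2\dim E'_{1-a}+1$ for $a=0,1$, and $\dim E'_0=\dim E'_1$. The $0$--cycle is invariant under $-1$ and has even length. So it is a sum of pairs $p+(-p)$, and has a unique graded lift with equal dimensions. This proves the claim. The bijection is a homogeneous morphism, so it is finite, and it is the normalisation of $\U^\sigma$.

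The generic isotropy group of $\lsp_{2n}\oplus\C^{2n}$ is trivial. So the main component of $X$ has dimension $4n$, and its general point is regular. Hence $\mathfrak M_0$ has regular points. Therefore it has the expected dimension $4n$ and is resolved by the smooth quiver variety \cite{Nak}. Comparing dimensions gives $X=\U^\sigma$.
\end{proof}

\begin{prop}\label{spskew}
The representation $\Lambda^2_0\C^{2n}\oplus k\C^{2n}$ is resolvable for $k\leq3$.
\end{prop}

\begin{proof}
Add a trivial summand and put $X=X(\Lambda^2E\oplus kE)$. Now $A,B$ are self-adjoint and $W=\C^{2k}$. The regular data of size $2d$ form the moduli space $\mathcal M^d$ of framed $SO_{2k}$--bundles with $c_2=2d$, which is smooth of pure dimension $4(k-1)d$ \cite{Don,Cho}. On the unframed part the joint eigenspaces of $A,B$ are symplectic. This gives the stratification
$$X=\bigsqcup_{l=0}^n\mathcal M^{n-l}\times\Sym^l\C^2 .$$
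For $k\leq1$ all framed bundles are trivial. Then $X^\nu=\Sym^n\C^2$, which is resolved by the Hilbert scheme.

Let $k=2$ or $3$. A general point of the $l$--th stratum has isotropy group $Sl_2^l$, and near it $X$ is the product of $X(Sl_2,k\C^2)^l$ and a smooth variety. Free closed orbits are dense in $X(Sl_2,k\C^2)$. So $\mathcal M^n$ is dense in $X$, and its complement has codimension at least $4k-6\geq2$. The normalised components of $X$ are therefore the spectra of the rings of functions on the components of $\mathcal M^n$.

Framed orthogonal bundles lift uniquely to framed spin bundles, also in families, because the obstruction is detected on the framing line. For $k=3$ we have $Spin_6=Sl_4$, so $\mathcal M^n$ is the regular locus of $\U(n,4)$ and $X^\nu=\U(n,4)$. For $k=2$ we have $Spin_4=Sl_2\times Sl_2$, and the normalised components are the products $\U(n_1,2)\times\U(n_2,2)$ with $n_1+n_2=n$. All these varieties have symplectic resolutions.
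\end{proof}

\section{The action of $Sl_n$ on vectors and one bilinear form}

Put $E=\C^n$. The representations of this section and the next extend to $Gl(E)$. On $\mu^{-1}(0)$ the moment map of $Gl(E)$ is a scalar $c$. This function is the Hamiltonian of the action of $\C^*=Gl(E)/Sl(E)$ on $X(V)$.

\begin{lem}\label{closed}
The general point of every component of $X(V)$ has a representative with closed $Gl(E)$--orbit.
\end{lem}

\begin{proof}
It suffices to show that its $\C^*$--orbit is closed. If $c$ vanishes on the component, then $\C^*$ acts trivially there. Otherwise $c\neq0$ at the general point. A $\C^*$--fixed point has a representative annihilated by some $\xi\in\mathfrak{gl}(E)$ with $\tr\xi\neq0$, and then $c\tr\xi=0$. So the closure of an orbit with $c\neq0$ contains no fixed point, and the orbit is closed.
\end{proof}

A $\C^*$--action is \emph{semi-free} if every isotropy group is trivial or $\C^*$. Products of semi-free actions are semi-free. An example is the minimal resolution $\widetilde\Sigma_d$ of $\Sigma_d$, where $x,y$ have weights $1,-1$.

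Suppose a Hamiltonian action on $Z$ is semi-free on a symplectic resolution $Y$. Linearise an ample bundle on $Y$ so that no fixed point is semistable. Then the reduction $Y\sred\C^*$ is smooth, symplectic and projective over $Z\sred\C^*$. It resolves every component of $Z\sred\C^*$ whose general point is a closed free orbit in the smooth locus of $Z$.

\begin{prop}\label{vectors}
The representation $kE$ of $Sl(E)$ is resolvable for $k\leq n+1$.
\end{prop}

\begin{proof}
The double consists of maps $Q\colon\C^k\to E$ and $P\colon E\to\C^k$, and $\mu=0$ reads $QP=c$. The invariants are generated by $M=PQ$ and the $n\times n$--minors $b$ of $Q$ and $b^*$ of $P$. The locus where all these minors vanish is
$$Z_1=\{M\in\mathfrak{gl}_k\mid M^2=0\},$$
which is resolved by $T^*\Grass(\lfloor k/2\rfloor,k)$.

Let $k\geq n$. The subset of $\mu^{-1}(0)$ where $\rk Q=n$ is a vector bundle over the set of such $Q$. So it is irreducible and contains $\{c\neq0\}$ as a dense subset. The same is true for $P$. Hence $X(kE)=Z_1\cup Z_2$, where $Z_2$ is the irreducible closure of $\{c\neq0\}$.

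If $k=n$, then $M=c$ and $bb^*=c^n$ on $Z_2$, so $Z_2=\Sigma_n$. If $k=n+1$, regard the signed minors as a column $b$ and a row $b^*$. On $Z_2$ we have $bb^*=c^{n-1}(c-M)$. By equivariance it suffices to check this for $Q=(I_n,0)$ and $P=cQ^t$. Consider
$$(T^*\C^{n+1}\times\Sigma_{n-1})\sred\C^*=\{(u,w,x,y)\mid xy=(wu)^{n-1}\}\red\C^*,$$
where the column $u$, the row $w$ and $x,y$ have weights $1,-1,-1,1$. Its ring is generated by $c=wu$, $M=c-uw$, $b=xu$ and $b^*=yw$. These functions embed it as an irreducible variety of dimension $2n+2$ that contains $Z_2$, so it equals $Z_2$. It is resolved by $(T^*\C^{n+1}\times\widetilde\Sigma_{n-1})\sred\C^*$.
\end{proof}

\begin{prop}\label{oneform}
Let $n>k$. Then $\Lambda^2E\oplus kE$ is resolvable for $k\leq3$, and $S^2E\oplus kE$ is resolvable for $k\leq1$.
\end{prop}

\begin{proof}
Denote the reduction by $X^k_n$. Besides $Q$ and $P$ we have maps $A\colon E^*\to E$ and $B\colon E\to E^*$, both skew or both symmetric. The moment equation and its transpose are
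$$AB+QP=c,\qquad BA+P^tQ^t=c.$$
For $k=0$, a non-zero closed orbit has $A=aJ$, $B=a'J^{-1}$ for a fixed non-degenerate $J$. So in the skew case $X^0_n$ is a point for odd $n$. For even $n$ it is $\Sigma_{n/2}$, with $x=\Pf A$ of weight one. In the symmetric case it is $\Sigma_n$, with $x=\det A$ of weight two.

\emph{Splitting the general point.} Let $Z$ be a component of $X^k_n$. By Lemma \ref{closed} and Kempf--Ness, its general point is a semisimple framed representation on the pair $(E,E^*)$. So it is the sum of the subrepresentation generated by the images of $Q,P^t$ and the largest subrepresentation killed by $P,Q^t$. These are each other's annihilators. We obtain a canonical splitting $E=E'\oplus E''$ for which $A,B$ are block diagonal and $Q,P$ involve only $E'$. The datum on $E'$ has a closed free $Gl(E')$--orbit.

We claim that $j=\dim E'$ is at most $k$. For $e\in E'\cap\ker P$ we have $ABe=ce$, hence $P^tQ^tBe=0$. Thus $Q^tB$ maps $E'\cap\ker P$, of dimension $j-\rk P$, to $\ker P^t$, of dimension $k-\rk P$. If $j>k$, some $e\neq0$ lies in the kernel. Then $e$ and $Be$ span a subrepresentation killed by $P$ and $Q^t$, contradicting $e\in E'$.

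If $j=0$, then $Z=X^0_n$. Otherwise block diagonal data define a morphism
$$(X^k_j\times X^0_{n-j})\sred\C^*\longrightarrow X^k_n,$$
where $t\in\C^*$ acts by $(t,t^{-1})$. By Kempf--Ness only the vertex maps to the vertex, so the morphism is finite. It is injective on data whose block decomposition is the canonical splitting. Hence $Z$ is the finite birational image of a component of $(Z'\times X^0_{n-j})\sred\C^*$, where $Z'$ is a component of $X^k_j$. The $Z'$--coordinate of its general point is a smooth point with closed free orbit. Near such a point the reduction is the product of $X^0_{n-j}$ and a smooth variety, so the other coordinate is generically smooth as well. It remains to resolve $Z'\times X^0_{n-j}$ with a semi-free action.

\emph{The skew case.} The factor $X^0_{n-j}$ has such a resolution. For $j=1$ we have $Z'=T^*\C^k$ with weights $\pm1$. For $j=2$ we have $X^k_2=T^*\C\times X(Sl_2,k\C^2)$, with weights $\pm1$ on $T^*\C$. For $j=3$ we have $X^3_3=X(Sl_3,4\C^3)$, where the fourth copy $\Lambda^2(\C^3)^*$ is twisted by $\det^{-1}$. So we examine the resolutions of Proposition \ref{vectors}.

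On $Z_1$ the action is trivial if $j=2$. If $j=3$, it is conjugation by $\diag(1,1,1,t^{-1})$, which is semi-free on $T^*\Grass(2,4)$. On $Z_2$ it scales $x,y$ with weights $\pm1$ if $j=2$, and $u_4,w_4$ with weights $\pm1$ if $j=3$. This settles $Z_2=\Sigma_2$. In the other two cases let $s$ be the coordinate of the circle divided out in the construction of $Z_2$. The torus of pairs $(s,t)$ acts on the semi-free factors $T^*\C$ and $\widetilde\Sigma_{j-1}$ through the characters $s,s^{-1}t$, respectively $s,st,s^{-1}$. Every subset of either list has connected common kernel. So all isotropy groups are connected, and $t$ acts semi-freely on the quotient.

\emph{The symmetric case.} Here $j=k=1$ and $Z'=T^*\C\times T^*\C$, with weights $\pm2$ and $\pm1$. The element $-1$ acts only on the second factor. Dividing by it first, we are reducing $T^*\C\times\Sigma_2\times\Sigma_{n-1}$ by $\C^*/\{\pm1\}$. This group acts semi-freely on the product of the minimal resolutions.
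\end{proof}

\section{The action of $Sl_n$ on two bilinear forms}

Only one series with two forms is resolvable for large $n$.

\begin{prop}\label{twoodd}
For $n=2m+1$ the normalisation of $X(2\Lambda^2E)$ is $\Sym^m\Sigma_2$. It is resolved by the Hilbert scheme of $m$ points on $\widetilde\Sigma_2$.
\end{prop}

\begin{proof}
The moment equation is $A_1B_1+A_2B_2=c$. As before, the general point of a component is a semisimple representation on $(E,E^*)$, now of a deformed preprojective algebra of type $\widetilde A_1$ with parameter $(c,-c)$. Its simple modules have dimension $(1,1)$, or also $(1,0)$ and $(0,1)$ if $c=0$ \cite{CB1}.

A simple module of dimension $(1,1)$ is isomorphic to its transpose. So the forms are block diagonal with respect to the corresponding isotypic components. On each of them $A_i=a_iJ$ and $B_i=b_iJ^{-1}$ with $J$ skew, so each has even dimension in $E$. Since $n$ is odd, a module of dimension $(1,0)$ occurs, and $c=0$. For $c=0$ the semisimple modules of dimension $(1,1)$ are parametrised by $\Sigma_2$. Hence forming $m$ blocks of size two and one zero block defines a homogeneous bijection $\Sym^m\Sigma_2\to X(2\Lambda^2E)$.
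\end{proof}

The other series all lead to one family of singularities. Let
$$\Gamma_m=\{t\in(\C^*)^m\mid t_1\cdots t_m=1\}\rtimes\Sy_m,$$
and let $\W_m$ be the normalised main component of $X(\Gamma_m,2\C^m)$. Its obstruction becomes visible on a partial resolution.

\begin{prop}\label{Wm}
For $m\geq4$ the variety $\W_m$ is not resolvable.
\end{prop}

\begin{proof}
Let $E_0,E_1$ have dimension $m$. Let $K\subset Gl(E_0)\times Gl(E_1)$ be defined by $\det g_0=\det g_1$, and let it act on $V=2\Hom(E_0,E_1)\oplus E_0$. With coordinates $(x_1,x_2,i)$ on $V$ and $(y_1,y_2,j)$ on $V^*$, the moment equations are
$$y_1x_1+y_2x_2-ij=c,\qquad x_1y_1+x_2y_2=c$$
for a scalar $c$. A principal closed orbit is given by a general diagonal pencil and $i=0$. Its isotropy group is $(\C^*)^m$, and the non-trivial part of its slice is $\C^m$, whose reduction is a point. By Lemma \ref{LR} the main component of $X(K,V)$ has normalisation $\W_m$.

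Let $X_\theta\to X(K,V)$ be the projective morphism from the GIT quotient of $\mu^{-1}(0)$ for $\theta=\det g_0$. We choose the sign convention for which data generated by $i$ are semistable. Suppose $c\neq0$. Taking traces shows that the quotient by the subrepresentation generated by $i$ has equal dimensions at both vertices. If it is non-zero, it therefore gives a destabilising one-parameter subgroup of $K$. So for $c\neq0$ semistability means generation by $i$.

Thus $\{c\neq0\}\subset X_\theta$ is a $\C^*$--bundle over a smooth family of quiver varieties, and these are connected \cite{CB1}. Hence its closure $Z'$ is irreducible. The fibre of $X_\theta$ over a general point of the main component is the $\theta$--reduction of $T^*\C^m$ by $(\C^*)^m$, a single point. So $Z'$ maps birationally onto the main component.

Let $I\subset\C[x,y]$ be the intersection of $(x,y)^3$ with the ideal of $m-4$ general pairs of points $\pm p$. The even and odd parts of $\C[x,y]/I=R_0\oplus R_1$ have dimensions $m$ and $m-2$. Put $E_0=R_0$ and $E_1=R_1\oplus\C^2$. Let $x_1,x_2,y_1,y_2$ be multiplication by $x,y,y,-x$, extended by zero to $\C^2$. Put $i=1$ and $j=0$. This solves the equations with $c=0$.

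The summand $R_0\oplus R_1$ is generated by $i$, and no non-zero odd element of it is killed by both $x$ and $y$. So it is $\theta$--stable, and by King's criterion \cite{Kin} our point is polystable for $Gl(E_0)\times Gl(E_1)$. Its isotropy group $Gl_2$ surjects onto the quotient by $K$. Hence its $K$--orbit is the same orbit, and its isotropy group in $K$ is $Sl_2$.

Under $Sl_2$ the space $V$ contains $2m$ copies of $\C^2$, and $\mathfrak k/\lsl_2$ contains $2(m-2)$ copies. All other summands are trivial. So near our point $X_\theta$ is the product of a smooth variety and $X(Sl_2,4\C^2)$, which is irreducible \cite{Bec}. The centre of $Gl_2$ acts non-trivially on it, so the Hamiltonian $c$ is not identically zero there. Thus $X_\theta=Z'$ near this point.

Finally, $4\C^2$ is stable and its quotient is the cone over $\Grass(2,4)$. By Proposition \ref{retract} it is not resolvable, and by Lemma \ref{local} neither is $\W_m$.
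\end{proof}

\begin{prop}\label{twoforms}
For $m\geq4$ the following representations of special linear groups are not resolvable:
\begin{enumerate}
\item $2S^2\C^m$;
\item $2\Lambda^2\C^{2m}\oplus k\C^{2m}$ for $k=0,1,2$;
\item $2\Lambda^2\C^{2m+1}\oplus\C^{2m+1}$ and $S^2\C^{2m+1}\oplus\Lambda^2\C^{2m+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) a general pair is diagonal, and $H$ consists of the diagonal sign matrices of determinant one. In (2) with $k\leq1$, a principal closed orbit is given by a pair with $m$ blocks of size two, and $H=Sl_2^m$. The non-trivial part of the slice is $k\C^2$ for each factor, so the representation is almost stable. In these cases $(N_G(H)/H,V^H)=(\Gamma_m,2\C^m)$, and Lemma \ref{LR} and Proposition \ref{Wm} apply. The case $k=2$ follows from $k=0$ by Lemma \ref{fixed}.

In (3) the principal closed orbits have $m$ blocks of size two and one of size one, and $V^H=(\C^2)^m\oplus\C$. The first representation is almost stable with $H=Sl_2^m$, as in (2). The group $N_G(H)/H$ is $\Delta=(\C^*)^m\rtimes\Sy_m$. Here $t_i$ scales the $i$--th plane, and the last coordinate is scaled by $(t_1\cdots t_m)^{-1}$.

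The second representation is stable, and $H$ is a maximal torus of $SO_{2m+1}$. Now the last coordinate is scaled by $(t_1\cdots t_m)^{-2}$, and in addition the skew coordinate of each plane can change sign. So the group contains all sign changes of the first $2m$ coordinates, and its quotient by them is $\Delta$. By Lemma \ref{LR} we must therefore consider
$$Z=(\Theta^m\times T^*\C)\sred\Delta,\qquad\text{where }\Theta=T^*\C^2\text{ or }\Theta=\Sigma_2\times\Sigma_2 .$$

Let $\widetilde\Theta$ be $T^*\C^2$ or $\widetilde\Sigma_2\times\widetilde\Sigma_2$, and let $p\in\widetilde\Theta$ be a $\C^*$--fixed point. Its tangent weights are $1,1,-1,-1$. Linearise an ample bundle on $\widetilde\Theta$ with weight zero at $p$. Twist its $m$--th exterior tensor power by a character of $\Delta$, so that the product of an invariant section and the coordinate of $\C$ becomes invariant. The resulting GIT reduction $Z'$ of $\widetilde\Theta^m\times T^*\C$ is projective over $Z$. It is irreducible and birational to $Z$, because the zero fibre of the moment map is a fibre product over $\A^1$ of flat families with irreducible general fibres.

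The point $(p,\dots,p,(1,0))$ is semistable with closed orbit. Its isotropy group is $\Gamma_m$, and its symplectic slice is the double of $2\C^m$. By Lemma \ref{local} and Proposition \ref{Wm}, $Z$ is not resolvable.
\end{proof}

\section{The action of $Sl_n$ on $\lsl_n\oplus\C^n$}\label{secadj}

Here we reduce a hypothetical smoothing by a circle and arrive at a singularity that no such reduction can have. Together with Proposition \ref{spadj} this proves Theorem \ref{series}.

\begin{prop}\label{sladj}
For $n\geq3$ the representation $\lsl_n\oplus\C^n$ is not resolvable.
\end{prop}

\begin{proof}
The moment equation is $[A,B]+xy=c$, with a column $x$ and a row $y$. The function $c$ is the Hamiltonian of $\C^*=Gl_n/Sl_n$. By Gan--Ginzburg \cite{GG} the scheme $\{c=0\}$ is a reduced complete intersection. Its quotient by $Gl_n$ is $X_0=(\h\oplus\h^*)/\Sy_n$, where $\dim\h=n-1$. On $\{c\neq0\}$ the group $Gl_n$ acts freely, with smooth quotient fibres \cite{Wil}. Hence the scheme $\mu^{-1}(0)$ is normal, and so is the reduction $X$. The morphism $c\colon X\red\C^*\to\A^1$ has central fibre $X_0$, and its other fibres are smooth.

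Suppose $X$ has a symplectic resolution $Y$. Let $R$ be the ring of its twistor deformation, graded so that $t$ and $c$ have degree two. Any lift of $c$ to $R_2$ is a Hamiltonian for the action on $R$. Indeed, otherwise the difference of the two derivations, divided by a power of $t$, would induce a non-zero Poisson derivation of $\C[X]$ of degree $\leq-2$. This is impossible, since $H^1(Y,\C)=0$ forces all Poisson derivations to be Hamiltonian.

The sequence $t,c$ is regular, so $R^{\C^*}$ is a graded Poisson deformation of $X_0$, flat over $\C[t,c]$. The universal graded Poisson deformation of $X_0$ has base $\A^1$ with positive weight, as $\Sy_n$ has one class of reflections \cite{GK,Nam3}. So our family is induced by a homogeneous polynomial $q(t,c)$ of positive degree. The fibre over $(0,1)$ is smooth, hence $q(0,1)\neq0$. Therefore $q(1,c_0)=0$ for some $c_0$. This says that $X_0$ is the reduction at level $c_0$ of the smooth affine variety $Y_1$ by $\C^*$.

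By the slice theorem, the completion of $X_0$ at its vertex is that of the reduction of a symplectic vector space by a subgroup of $\C^*$. A maximal torus of the symplectic group containing this subgroup acts on the reduction. It induces a Hamiltonian action with finite kernel of a torus of dimension $\frac12\dim X_0=n-1$. So the maximal ideal $\m$ contains an $(n-1)$--dimensional space of commuting functions $f$ for which $f\mapsto\{f,\cdot\}$ is a faithful semisimple action on $\m/\m^2$.

But $\C[X_0]$ has no elements of degree one, and its part of degree two is $\lsl_2$. A function in $\m$ without quadratic part raises degrees, so it acts nilpotently on $\m/\m^2$. Taking quadratic parts therefore embeds our space into $\lsl_2$ as an abelian subalgebra. Hence $n-1\leq1$.
\end{proof}

\section{All other actions}\label{rest}

We use the following theorem \cite{GK,Bel}. For an irreducible complex reflection group $W\subset Gl(\mathfrak c)$, the quotient $(\mathfrak c\oplus\mathfrak c^*)/W$ has a symplectic resolution if and only if $W$ is a symmetric group, a group $G(l,1,m)$, or $G_4$.

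\begin{proof}[Proof of Theorem \ref{main}]
\emph{The listed representations are resolvable.} The reductions of $\g$ and $S^2_0\C^n$ are $(\mathfrak c\oplus\mathfrak c^*)/W$, where $W$ is the Weyl group of $\g$, respectively $\Sy_n$ (see \cite{BLLT}). So $S^2_0\C^n$ is resolvable, and $\g$ is resolvable exactly in types $A$, $B$ and $C$. The case $k\C^{2n}$ of $Sp_{2n}$ is in \cite{Bec}. For $SO_n$ and $k<n$, the moment equation forces the $2k$ vectors to span at most $k$ dimensions, so all determinants vanish. The reduction is then the one for $O_n$, namely $\{N\in\lsp_{2k}\mid N^2=0\}$. It is resolved by the cotangent bundle of the Lagrangian Grassmannian (cf.\ \cite{Ter}). The other cases are Propositions \ref{spadj}, \ref{spskew}, \ref{vectors}, \ref{oneform} and \ref{twoodd}.

Conversely, let $V$ be resolvable. A representation of a semisimple group with finite generic isotropy group is stable \cite{PV}. Coregularity passes to subrepresentations and slices \cite{Sch}. So Proposition \ref{retract} gives:
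\begin{itemize}
\item[$(*)$] If $V$ is almost stable, for instance if its generic isotropy group is finite, then $V$ and all its subrepresentations and slices are coregular.
\end{itemize}
Trivial summands of slices are omitted below unless stated otherwise.

\emph{Irreducible summands.} An irreducible representation with infinite generic isotropy group is coregular \cite{KPV,PV}. So by $(*)$ every irreducible summand of $V$ is coregular. By \cite{KPV} it is, up to duality, the adjoint or the standard representation, or one of $\Lambda^2,S^2$ for $Sl_n$, $\Lambda^2_0$ for $Sp_{2n}$, $S^2_0$ for $Spin_n$. There are three exceptions: $\Lambda^3\C^9$, $\Lambda^4_0\C^8$ and the half-spin representations of $Spin_{16}$.

The exceptions have finite generic isotropy groups. Their reductions are $(\mathfrak c\oplus\mathfrak c^*)/W$ with $W$ of type $G_{32}$, $E_6$ and $E_8$ \cite[Thm.~1.2]{BLLT}, so they are not resolvable. By Lemma \ref{fixed} they do not occur in $V$.

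\emph{Adjoint summands.} Let $V=\g\oplus U$ with $U\neq0$. The slice at a regular semisimple element is $U$ with the action of a maximal torus $T$. So the generic isotropy group is finite, and $(*)$ applies. Suppose $U$ is not the standard representation or its dual. After passing to a variant, its weights include one of the following systems:
\begin{itemize}
\item the six roots of a subsystem $A_2$;
\item the weights of $\Lambda^2\C^n$, for $G=Sl_n$;
\item the non-zero weights of the standard representation, each taken twice.
\end{itemize}
In each system, after omitting any one weight, the others satisfy a linear relation with positive coefficients. For the second system, omit $e_1+e_2$, and give $e_a+e_b$ the coefficient $n-4$ if $a,b>2$ and $n-3$ otherwise. So for a system of $r$ weights, the cone of non-negative relations has $r$ facets and dimension less than $r$. It is not simplicial, and the toric quotient is singular. This contradicts $(*)$.

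Thus a representation containing $\g$ is $\g$ or a variant of $\g$ plus the standard representation. This finishes $E_8$. In the next two steps we allow somewhat smaller ranks, with the summands found above, since these cases occur as slices for $Sl_n$.

\emph{The groups $SO_n$, $n\geq8$.} For even $n$, Lemma \ref{fixed} shows that $\lso_n\oplus\C^n$ is not resolvable, since $\lso_n$ is not. For odd $n$, its slice at a non-isotropic vector is $\lso_{n-1}\oplus\C^{n-1}$, so it is not resolvable either.

Let $V=S^2_0\C^n\oplus U$ with $U\neq0$. The generic isotropy group of $S^2_0\C^n$ is the group of diagonal sign matrices in $SO_n$. It acts non-trivially on $U$ with determinant one, so the quotient is singular, contradicting $(*)$. Finally, $k\C^n$ is stable and not coregular for $k\geq n$. This leaves list (3).

\emph{The groups $Sp_{2n}$, $n\geq4$.} It remains to consider $V=a\Lambda^2_0\C^{2n}\oplus k\C^{2n}$. For $a\geq1$, the slice at a general point of one copy of $\Lambda^2_0$ is the representation of $Sl_2^n$ on
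$$(a-1)\bigoplus_{i<j}\C^2_i\otimes\C^2_j\ \oplus\ k\bigoplus_i\C^2_i .$$
If $a\geq2$, take the next slice at non-degenerate tensors in $\C^2_1\otimes\C^2_j$, $j=2,\dots,n$. It is a representation of $Sl_2$ containing $\binom{n-1}{2}\geq3$ copies of $\lsl_2$. So it is stable and not coregular. If $a=1$ and $k\geq4$, the first slice is already stable and not coregular. The same holds for $V$ itself if $a=0$ and $k\geq2n+2$. By $(*)$ this leaves list (2).

\emph{The groups $Sl_n$, $n\geq9$.} By Proposition \ref{sladj} we may assume
$$V=a\Lambda^2\C^n\oplus b\,S^2\C^n\oplus k\C^n .$$
Give forms degree two and vectors degree one. The degree of a homogeneous invariant is then divisible by $n$.

Let $b\geq1$. The slice at a non-degenerate symmetric form is the representation $(b-1)S^2_0\C^n\oplus a\,\lso_n\oplus k\C^n$ of $SO_n$. By the orthogonal case, $V$ is $2S^2\C^n$, or $S^2\C^n\oplus\Lambda^2\C^n$ with $n$ odd, or $S^2\C^n\oplus k\C^n$ with $k<n$. Proposition \ref{twoforms} excludes the first two. The last one is stable.

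The quotient of $S^2\C^n\oplus2\C^n$ has dimension four. There are no invariants of degree $n$, since $\Lambda^n\C^n$ does not occur in the symmetric algebra. But there are five linearly independent invariants of degree $2n$: the determinants of the form bordered by none, one or both of the vectors on each side. So this quotient is singular, and $(*)$ gives $k\leq1$.

Let $b=0$ and $a\geq3$. If $n$ is even, take the slice at a non-degenerate skew form. If $n$ is odd, pass to a variant containing $\Lambda^2\C^n\oplus\Lambda^2(\C^n)^*$, and take the slice at a pair of mutually inverse forms on $\C^{n-1}$. In both cases we obtain a representation of $Sp_{2m}$, $m\geq4$, containing $(a-1)\Lambda^2_0\C^{2m}$. It is not resolvable by the symplectic case. So $a\leq2$.

If $k\geq2$, some variant contains $\C^n\oplus(\C^n)^*$. Its slice at $(e_n,e_n^*)$ is a representation of the same kind, with
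\begin{equation}\label{step}
(n,a,k)\longmapsto(n-1,\ a,\ k+a-2).
\end{equation}

If $a=0$ and $k\geq n+2$, then $V$ is stable, and its quotient is the singular cone over $\Grass(n,k)$. This excludes these representations for every $n\geq2$.

If $a=2$ and $k\geq3$, repeating \eqref{step} leads to a variant of $(k+2)\C^3$, which was just excluded. If $a=2$ and $k\leq2$, Proposition \ref{twoforms} leaves only $k=0$ with $n$ odd. Here for $k=2$ and odd $n$ we first apply \eqref{step} once.

If $a=1$ and $k\geq4$, repeat \eqref{step} until $n=3$ or $k=4$. For $n=3$ we again have a variant of at least five copies of $\C^3$. So let $k=4$ and $n\geq4$. For even $n$, the slice at a non-degenerate form is $(Sp_n,4\C^n)$ plus one trivial summand, and it is stable. For odd $n$, the slice at a general point of $\Lambda^2\C^n\oplus\C^n$ is $(Sp_{n-1},3\C^{n-1})$ plus four trivial summands. Its principal slice is $(Sp_{n-3},\C^{n-3})$, whose reduction is a point.

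In both cases $V$ is almost stable and $\dim V\red G=7$. For a form $A$ and vectors $v_1,\dots,v_4$ there are eight linearly independent invariants of the minimal degree $n$, namely
$$A^{(n-|I|)/2}\wedge\bigwedge_{i\in I}v_i,\qquad I\subset\{1,2,3,4\},\quad |I|\equiv n \bmod 2 .$$
So $V\red G$ is singular, contradicting $(*)$. This leaves list (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sp}]
For $Sp_{2n}$ with $n\geq5$ the exceptional summands do not occur. Every representation outside list (2) was excluded above by showing that it is not coregular. So coregular representations are resolvable. Conversely, those in list (2) are coregular by \cite{Sch}.
\end{proof}

\end{document}
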